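\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ind}{\mathsf{Ind}\,}
\newcommand{\hd}{\mathsf{hd}\,}
\newcommand{\soc}{\mathsf{soc}\,}
\newcommand{\ch}{\mathsf{ch}\,}
\newcommand{\ke}{\tilde{e}}
\newcommand{\kf}{\tilde{f}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
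\newcommand{\bc}{\mathbf{c}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tA}{\mathsf{A}_n}
\newcommand{\tB}{\mathsf{B}_n}
\newcommand{\tC}{\mathsf{C}_n}
\newcommand{\tD}{\mathsf{D}_n}

\begin{document}

\title[Irreducible modules over KLR algebras of classical type]
{A short proof of the Benkart-Kang-Oh-Park construction\\
of irreducible modules over KLR algebras\\ of finite classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benkart, Kang, Oh and Park realized each irreducible graded module over a
Khovanov-Lauda-Rouquier algebra of finite classical type, or over one of its
cyclotomic quotients, as the head of a module induced from $1$- and
$2$-dimensional modules that are read off from its adapted string. We give a
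short proof of their theorem, including its compatibility with the crystals
$B(\infty)$ and $B(\lambda)$. The Leibniz rule for shuffles shows that the
induced modules have a unitriangular decomposition matrix. An irreducible
quotient is then identified from its weight and a single one of its words, by
an argument common to the four types. Littelmann's inequalities for the
adapted strings of $B(\infty)$ are obtained along the way.
\end{abstract}

\maketitle

\section*{Introduction}

Khovanov and Lauda \cite{KL09,KL11} and Rouquier \cite{R08} attached to every
symmetrizable Cartan matrix a graded algebra $R$, the \emph{KLR algebra},
whose modules categorify $U_q^-(\g)$. Its \emph{cyclotomic quotient}
$R^\lambda$ categorifies the highest weight module $V(\lambda)$ \cite{KK12}.
By a theorem of Lauda and Vazirani \cite{LV11}, the irreducible graded modules
over $R$ and $R^\lambda$ form crystals $\B(\infty)$ and $\B(\lambda)$
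isomorphic to Kashiwara's crystals $B(\infty)$ and $B(\lambda)$. To produce
a module from its label in this way, one has to induce and take a head once
for every Kashiwara operator.

In finite type there are constructions that need only one such step. Those of
Kleshchev and Ram \cite{KR11}, Hill, Melvin and Mondragon \cite{HMM12} and
McNamara \cite{McN15} start from cuspidal modules. A different one, which
follows the crystal structure and also covers $R^\lambda$, was found by Kang
and Park \cite{KP11} in type $\tA$ and by Benkart, Kang, Oh and Park
\cite{BKOP} in all classical types. From the adapted string $\ba(v)$ of a
crystal element $v$, the latter authors build an outer tensor product
$\Delta(\ba(v))$ of modules of dimension $1$ or $2$. Their main theorem
\cite[Thm.~3.2]{BKOP} says that $\hd\ind\Delta(\ba(v))$ is irreducible and that
\[
v\longmapsto \hd\ind\Delta(\ba(v))
\]
gives crystal isomorphisms $B(\infty)\to\B(\infty)$ and
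$B(\lambda)\to\B(\lambda)$.

In this paper we give a short proof of that theorem (Theorem \ref{Thm: main}).
The original proof, which is the only earlier one we know, first shows that
certain pairs of the small modules commute under induction, by a type-by-type
calculation with the Serre relations. It then proves that larger products are
irreducible, using cuspidal modules and the results for type $\tA$, and glues
these products together by chains of surjections. None of these steps is needed
here. Nor do we use the later criteria for irreducible heads that rest on
$R$-matrices \cite{KKKO15,KK19}. We quote three standard facts about KLR
algebras, all valid in every symmetrizable type; they are collected in
Theorem \ref{Thm: facts}.

The argument runs as follows. Put $M(\ba)=\ind\Delta(\ba)$, and let $L(\ba)$ be
the irreducible module with adapted string $\ba$. Strings add under induction,
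a principle that goes back to Berenstein and Zelevinsky \cite{BZ93} and appears
for KLR algebras in Kleshchev's theory of extremal words \cite{Kle14}. It
implies that $L(\ba)$ occurs once in $M(\ba)$ and that every other composition
factor $L(\bb)$ has $\bb<\ba$ lexicographically. This does not locate the head,
which depends on the order of the factors (Example \ref{Ex}). The new step is
to use the same principle in the other direction. If $L(\bb)$ is a quotient of
$M(\ba)$, then induction on the number of factors provides an explicit word of
$L(\bb)$. Since $L(\bb)$ also occurs in $M(\bb)$, this word is a shuffle of
words of the factors of $\Delta(\bb)$. Counting letters then forces $\bb=\ba$.

Section \ref{Sec: KLR} fixes notation and states the facts we quote.
Section \ref{Sec: strings} extends adapted strings from irreducible modules to
all modules. Section \ref{Sec: construction} recalls the construction and
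states the theorem, and Section \ref{Sec: proof} proves it.

\section{Preliminaries on Crystals and KLR Algebras}\label{Sec: KLR}

\subsection{Crystals}

Let $\g$ be of type $\tA$, $\tB$, $\tC$ or $\tD$, and let $I=\{1,\dots,n\}$. In
terms of orthogonal vectors $\gamma_1,\gamma_2,\dots$ of equal length, the
simple roots are $\alpha_i=\gamma_i-\gamma_{i+1}$ for $i<n$ and
\[
\alpha_n=\gamma_n-\gamma_{n+1}\ \ (\tA),\qquad \gamma_n\ \ (\tB),\qquad
2\gamma_n\ \ (\tC),\qquad \gamma_{n-1}+\gamma_n\ \ (\tD).
\]
We scale the form $(\ |\ )$ so that short roots have square length $2$. Let
$h_i$ be the simple coroots, $a_{ij}=\langle h_i,\alpha_j\rangle$, and
$\mathsf{Q}^+=\sum_i\Z_{\ge0}\alpha_i$. Throughout, $\lambda$ is a dominant
integral weight.

We write $B(\infty)$ and $B(\lambda)$ for the crystals of $U_q^-(\g)$ and
$V(\lambda)$, with their usual maps $\ke_i,\kf_i,\ep_i,\varphi_i,\mathsf{wt}$
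\cite{Kas91}. Since $B(\infty)$ indexes a weight basis of $U_q^-(\g)$, the
number of its elements of weight $-\beta$ is the number of multisets of
positive roots with sum $\beta$.

\subsection{KLR algebras}

A \emph{word} is a finite sequence $\bi=(i_1,\dots,i_d)$ of \emph{letters} from
$I$. Its \emph{weight} is $\alpha_{i_1}+\dots+\alpha_{i_d}$, and $*$ denotes
concatenation. Choose $\zeta_{ij}\in\C^\times$, with $\zeta_{ij}=\zeta_{ji}$
when $a_{ij}=0$, and put
\[
\cQ_{ii}=0,\qquad \cQ_{ij}=\zeta_{ij}\ \text{ if } a_{ij}=0,\qquad
\cQ_{ij}(u,v)=\zeta_{ij}u^{-a_{ij}}+\zeta_{ji}v^{-a_{ji}}\ \text{ if } a_{ij}<0 .
\]
For $\beta\in\mathsf{Q}^+$ of height $d$, the $\C$-algebra $R(\beta)$ is
generated by orthogonal idempotents $e(\bi)$ with sum $1$, one for each word of
weight $\beta$, by elements $x_1,\dots,x_d$ that commute with each other and
with the $e(\bi)$, and by $\tau_1,\dots,\tau_{d-1}$. With $\sigma_k$ the
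transposition $(k,k+1)$, the remaining relations are
$\tau_ke(\bi)=e(\sigma_k\bi)\tau_k$, $\tau_k\tau_l=\tau_l\tau_k$ for $|k-l|>1$,
and
\begin{align}
\tau_k^2e(\bi)&=\cQ_{i_k,i_{k+1}}(x_k,x_{k+1})e(\bi),\label{Eq: square}\\
(\tau_kx_l-x_{\sigma_k(l)}\tau_k)e(\bi)
 &=\delta_{i_k,i_{k+1}}(\delta_{l,k+1}-\delta_{l,k})e(\bi),\label{Eq: dot}\\
(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\bi)
 &=\delta_{i_k,i_{k+2}}
 \tfrac{\cQ_{i_k,i_{k+1}}(x_{k+2},x_{k+1})-\cQ_{i_k,i_{k+1}}(x_k,x_{k+1})}
 {x_{k+2}-x_k}e(\bi).\label{Eq: braid}
\end{align}
The elements $e(\bi)$, $x_ke(\bi)$, $\tau_ke(\bi)$ have degrees $0$,
$(\alpha_{i_k}|\alpha_{i_k})$, $-(\alpha_{i_k}|\alpha_{i_{k+1}})$. Imposing the
relations $x_d^{\langle h_{i_d},\lambda\rangle}e(\bi)=0$ gives
$R^\lambda(\beta)$. Set $R=\bigoplus_\beta R(\beta)$ and
$R^\lambda=\bigoplus_\beta R^\lambda(\beta)$.

A \emph{module} will mean a finite-dimensional graded module over some
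$R(\beta)$, and grading shifts are ignored throughout. The trivial module over
$R(0)=\C$ is denoted by $\one$. Induction along
$R(\beta_1)\otimes\dots\otimes R(\beta_m)\hookrightarrow
R(\beta_1+\dots+\beta_m)$ defines the associative product
\[
M_1\circ\dots\circ M_m=\ind(M_1\boxtimes\dots\boxtimes M_m).
\]
The \emph{character} of $M$ is $\ch M=\sum_\bi(\dim e(\bi)M)\,\bi$, and $\bi$ is
a \emph{word of} $M$ if $e(\bi)M\ne0$. Characters lie in the $\Q$-span of all
words. This is a ring under the shuffle product $\star$, and its unit $1$ is
the empty word. Let $\partial_i$ be the linear map that deletes the first
letter of a word if this letter is $i$, and kills all other words. The first
letter of a shuffle is the first letter of one of the two words shuffled, so
$\partial_i$ is a derivation. Put $\partial_i^{(k)}=\partial_i^k/k!$.

Let $\B(\infty)$ be the set of isomorphism classes of irreducible modules, and
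let $\B(\lambda)\subset\B(\infty)$ consist of those that factor through
$R^\lambda$. For an $R(\beta)$-module $M$, let $e_iM$ be the
$R(\beta-\alpha_i)$-module $\bigoplus_{i_1=i}e(\bi)M$, so that
$\ch e_iM=\partial_i\ch M$. Let $L(i^k)$ be the unique irreducible
$R(k\alpha_i)$-module; it is $L(i)^{\circ k}$ and has dimension $k!$. For an
irreducible $R(\beta)$-module $L$, define
\[
\ep_i(L)=\max\{k\mid e_i^kL\ne0\},\qquad \ke_iL=\soc e_iL,\qquad
\kf_iL=\hd(L(i)\circ L),
\]
together with $\mathsf{wt}(L)=-\beta$ and
$\varphi_i=\ep_i+\langle h_i,\mathsf{wt}\rangle$. On $\B(\lambda)$ one keeps the
same $\ep_i$ and $\ke_i$, adds $\lambda$ to $\mathsf{wt}$, and replaces $\kf_iL$
by $0$ when it is not in $\B(\lambda)$.

\begin{theorem}\label{Thm: facts}\
\begin{enumerate}
\item \textup{(\cite[Lem.~2.20]{KL09}, \cite{KL11})}
$\ch(M\circ N)=\ch M\star\ch N$.
\item \textup{(\cite[\S3.2]{KL09}, \cite{KL11}; see \cite[Prop.~2.7]{Kle15})}
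If $L$ is irreducible and $\ep=\ep_i(L)$, then the restriction of $L$ to
$R(\ep\alpha_i)\otimes R(\beta-\ep\alpha_i)$ is
$L(i^\ep)\boxtimes\ke_i^\ep L$. Hence
$\partial_i^{(\ep)}\ch L=\ch\ke_i^\ep L$.
\item \textup{(\cite[Thms.~7.4, 7.5]{LV11})} The maps above make $\B(\infty)$
and $\B(\lambda)$ into crystals isomorphic to $B(\infty)$ and $B(\lambda)$,
respectively.
\end{enumerate}
\end{theorem}

Our conventions are those of \cite{BKOP}. The sources just cited read words
from the other end and fix particular $\zeta_{ij}$. One passes between the two
settings by reversing the order of the positions and rescaling the generators,
which is possible because the Dynkin diagram is a tree.

\section{Adapted Strings Via Characters}\label{Sec: strings}

In this section we read adapted strings from characters and record how they
behave under induction. For $p\in I$, define the \emph{block}
\[
\br_p=\begin{cases}
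(p,\dots,n) & (\tA),\\
(p,\dots,n-1,n,n-1,\dots,p) & (\tB,\tC),\\
(p,\dots,n-2,n,n-1,n-2,\dots,p) & (\tD,\ p\le n-2),\\
(p) & (\tD,\ p\ge n-1),
\end{cases}
\]
and let $\bs=(s_1,\dots,s_\ell)=\br_n*\br_{n-1}*\dots*\br_1$. This is the
reduced word for the longest element of the Weyl group used in
\cite[Table~1]{BKOP}, following \cite{Lit98}.

\begin{definition}
Let $v$ be an element of $B(\infty)$, $B(\lambda)$, $\B(\infty)$ or
$\B(\lambda)$. Its \emph{adapted string} $\ba(v)=(a_1,\dots,a_\ell)$ is given
recursively by
$a_k=\ep_{s_k}(\ke_{s_{k-1}}^{a_{k-1}}\cdots\ke_{s_1}^{a_1}v)$.
\end{definition}

We order $\Z_{\ge0}^\ell$ lexicographically. For $\ba\in\Z_{\ge0}^\ell$, put
\[
\bs^\ba=(s_1^{a_1},\dots,s_\ell^{a_\ell}),\qquad
\partial^{(\ba)}=\partial_{s_\ell}^{(a_\ell)}\cdots\partial_{s_1}^{(a_1)},\qquad
L(\ba)=\kf_{s_1}^{a_1}\cdots\kf_{s_\ell}^{a_\ell}\one\in\B(\infty),
\]
where $s^a$ stands for $a$ copies of the letter $s$. The \emph{string} $\ba(M)$
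of a nonzero module $M$ is the largest $\ba$ with
$\partial^{(\ba)}\ch M\neq0$. Equivalently, it is the largest $\ba$ such that
some word of $M$ begins with $\bs^\ba$. We call $M$ \emph{monic} if
$\partial^{(\ba(M))}\ch M=1$. In that case $\bs^{\ba(M)}$ is itself a word of
$M$.

The next lemma is an ungraded form of known results on extremal words
\cite[Cor.~2.29, Prop.~2.31]{Kle14}; see also \cite{BZ93} and
\cite[\S3.2]{KL09}.

\begin{lemma}\label{Lem: monic}\
\begin{enumerate}
\item The string of an irreducible module $L$ is its adapted string. If $L$ is
monic, then $L\simeq L(\ba(L))$.
\item If $M$ and $N$ are monic, then $M\circ N$ is monic with string
$\ba(M)+\ba(N)$.
\item If $M$ is monic with string $\ba$, then exactly one factor of a
composition series of $M$ has string $\ba$. This factor is monic and isomorphic
to $L(\ba)$, and the other factors have smaller strings.
\end{enumerate}
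\end{lemma}

\begin{proof}
(1) The lexicographic maximum is found by maximizing one coordinate at a time.
Applying Theorem \ref{Thm: facts}(2) at each step shows that it is the adapted
string $\ba$ of $L$, and that
$\partial^{(\ba)}\ch L=\ch(\ke_{s_\ell}^{a_\ell}\cdots\ke_{s_1}^{a_1}L)$. If
this character is $1$, then
$\ke_{s_\ell}^{a_\ell}\cdots\ke_{s_1}^{a_1}L\simeq\one$, so $L\simeq L(\ba)$.

(2) By Theorem \ref{Thm: facts}(1) and the Leibniz rule,
\[
\partial^{(\bb)}\ch(M\circ N)=\sum_{\bb'+\bb''=\bb}
(\partial^{(\bb')}\ch M)\star(\partial^{(\bb'')}\ch N).
\]
A nonzero term has $\bb'\le\ba(M)$ and $\bb''\le\ba(N)$. So the sum is $0$ if
$\bb>\ba(M)+\ba(N)$, and it is $1\star1=1$ if $\bb=\ba(M)+\ba(N)$.

(3) A word of a composition factor is a word of $M$, so all factors have
strings at most $\ba$. We have $1=\sum_L\partial^{(\ba)}\ch L$, where $L$ runs
over the factors. Those with smaller strings contribute $0$, and by the proof
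of (1) each of the others contributes the character of a nonzero module. Hence
exactly one factor has string $\ba$, and it is monic. Now apply (1).
\end{proof}

\section{The Construction for Finite Classical Type}\label{Sec: construction}

We now recall the modules $\Delta(\ba)$ of \cite[\S3]{BKOP}. The
\emph{segments} with first letter $p$ are the words listed in
Table \ref{Tb: segments}. For a segment $\bw=(w_1,\dots,w_d)$, set
\[
\Delta_\bw=\kf_{w_1}\cdots\kf_{w_d}\one .
\]
Given $\ba\in\Z_{\ge0}^\ell$ and $p\in I$, let $t_p,t_{p+1},\dots$ be the
entries of $\ba$ at the successive positions of the block $\br_p$, followed by
zeros. The last column of the table defines an integer $\vartheta_\bw(\ba)$ for
each segment $\bw$.

\begin{table}[ht]
\caption{The segments with first letter $p$}\label{Tb: segments}
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllll}
\hline
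 & segment $\bw$ & range & weight & $\vartheta_\bw(\ba)$\\ \hline\hline
$\tA$ & $(p,\dots,j)$ & $p\le j\le n$ & $\gamma_p-\gamma_{j+1}$ & $t_j-t_{j+1}$\\
\hline
$\tB$ & $(p,\dots,j)$ & $p\le j\le n-2$ & $\gamma_p-\gamma_{j+1}$ & $t_j-t_{j+1}$\\
 & $(p,\dots,n-1)$ & $p<n$ & $\gamma_p-\gamma_n$ & $t_{n-1}-\lceil t_n/2\rceil$\\
 & $(p,\dots,n)$ & & $\gamma_p$ & $\lceil t_n/2\rceil-\lfloor t_n/2\rfloor$\\
 & $(p,\dots,n,n)$ & & $\gamma_p+\gamma_n$ & $\lfloor t_n/2\rfloor-t_{n+1}$\\
 & $(p,\dots,n,n,\dots,j)$ & $p\le j<n$ & $\gamma_p+\gamma_j$ & $t_{2n-j}-t_{2n-j+1}$\\
\hline
$\tC$ & $(p,\dots,j)$ & $p\le j<n$ & $\gamma_p-\gamma_{j+1}$ & $t_j-t_{j+1}$\\
 & $(p,\dots,n,\dots,j)$ & $p\le j\le n$ & $\gamma_p+\gamma_j$ & $t_{2n-j}-t_{2n-j+1}$\\
\hline
$\tD$ & $(p)$ & $p\ge n-1$ & $\alpha_p$ & $t_p$\\
 & $(p,\dots,j)$ & $p\le j\le n-3$ & $\gamma_p-\gamma_{j+1}$ & $t_j-t_{j+1}$\\
 & $(p,\dots,n-2)$ & $p\le n-2$ & $\gamma_p-\gamma_{n-1}$ & $t_{n-2}-\max\{t_{n-1},t_n\}$\\
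 & $(p,\dots,n-2,n-1)$ & $p\le n-2$ & $\gamma_p-\gamma_n$ & $\max\{0,t_n-t_{n-1}\}$\\
 & $(p,\dots,n-2,n)$ & $p\le n-2$ & $\gamma_p+\gamma_n$ & $\max\{0,t_{n-1}-t_n\}$\\
 & $(p,\dots,n-2,n,n-1)$ & $p\le n-2$ & $\gamma_p+\gamma_{n-1}$ & $\min\{t_{n-1},t_n\}-t_{n+1}$\\
 & $(p,\dots,n-2,n,n-1,\dots,j)$ & $p\le j\le n-2$ & $\gamma_p+\gamma_j$ & $t_{2n-1-j}-t_{2n-j}$\\
\hline
\end{tabular}
\end{table}

Let
\[
\cC=\{\ba\in\Z_{\ge0}^\ell\mid\vartheta_\bw(\ba)\ge0\text{ for every segment }\bw\}.
\]
These conditions are Littelmann's inequalities \cite{Lit98}. For $\ba\in\cC$,
let $\m(\ba)$ be the multiset containing $\vartheta_\bw(\ba)$ copies of each
$\bw$. List its members as $\bw_1,\dots,\bw_m$ \emph{by decreasing first letter
and, for equal first letters, by increasing length}. This is unambiguous,
because in type $\tD$ the segments $(p,\dots,n-2,n-1)$ and $(p,\dots,n-2,n)$
never both occur. Define
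\[
\Delta(\ba)=\Delta_{\bw_1}\boxtimes\dots\boxtimes\Delta_{\bw_m},\qquad
M(\ba)=\ind\Delta(\ba)=\Delta_{\bw_1}\circ\dots\circ\Delta_{\bw_m},
\]
with $M(\ba)=\one$ if $m=0$. In the notation of \cite{BKOP}, our segments are
the sequences $\bi(a,b)$ that occur in $\Delta(\ba)$, the $\Delta_\bw$ are the
corresponding $\Delta_{(a,b)}$, the $\vartheta_\bw$ are the exponents
$\vartheta_{ij}$, and the factors with first letter $p$ make up
$\Delta(\ba;n+1-p)$.

\begin{theorem}[{\cite[Thm.~3.2]{BKOP}}]\label{Thm: main}
For every $v$ in $B(\infty)$ or $B(\lambda)$, the adapted string $\ba(v)$ lies
in $\cC$, and the following hold.
\begin{enumerate}
\item The module $\ind\Delta(\ba(v))$ has an irreducible head.
\item The formula $\Psi(v)=\hd\ind\Delta(\ba(v))$ defines a crystal isomorphism
$\Psi\colon B(\infty)\to\B(\infty)$.
\item The same formula defines a crystal isomorphism
$\Psi^\lambda\colon B(\lambda)\to\B(\lambda)$.
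\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Cor.~3.3]{BKOP}}]
As $\ba$ runs over the adapted strings of $B(\infty)$, the modules
$\hd\ind\Delta(\ba)$ run once over the irreducible graded $R$-modules, up to
isomorphism and shift. The same holds for $B(\lambda)$ and $R^\lambda$.
\end{corollary}

\begin{example}\label{Ex}
(1) In type $\mathsf{B}_3$, the string $(3;\,3,3,0;\,4,3,5,2,1)$ gives the list
\[
3,\quad 33,\quad 2,\quad 23,\quad 233,\quad 1,\quad 123,\quad 12332,\quad 123321,
\]
in agreement with \cite[Ex.~3.5]{BKOP}.

(2) In type $\mathsf{C}_2$ we have $\bs=(2,1,2,1)$. For $\ba=(0,2,1,0)$, the
module $M(\ba)=\Delta_{(1)}\circ\Delta_{(1,2)}$ has character
$2\,(1,1,2)+(1,2,1)$. The product in the opposite order has the same character,
but it maps onto the $1$-dimensional module $\Delta_{(1,2,1)}$, whose string is
$(0,1,1,1)$. So the proof of the theorem has to use the order of the factors.
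\end{example}

\section{Proof of Theorem \ref{Thm: main}}\label{Sec: proof}

We begin with two lemmas that unpack the definitions of $\m(\ba)$ and
$\Delta_\bw$. They give the unitriangularity of the modules $M(\ba)$
(Proposition \ref{Prop: triangular}), from which we deduce that $M(\ba)$ has
head $L(\ba)$ (Proposition \ref{Prop: head}).

Put $n_0=n-1$ in type $\tD$ and $n_0=n$ otherwise. A segment is \emph{short} if
all its letters are less than $n_0$, and \emph{long} otherwise. A multiset of
segments is \emph{admissible} if, for each $p$, it contains $(p,\dots,n)$ at
most once in type $\tB$, and does not contain both $(p,\dots,n-2,n-1)$ and
$(p,\dots,n-2,n)$ in type $\tD$ (where $p\le n-2$). There is no condition in
types $\tA$ and $\tC$. The weight of a multiset is the sum of the weights of
its members.

For a segment $\bw$ with first letter $p$, let $\bc(\bw)$ be the largest vector
with $\bs^{\bc(\bw)}=\bw$. It is supported on the block $\br_p$, where its
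entries are $(1,\dots,1,0,\dots,0)$ with two exceptions: $t_n=2$ if $\bw$
contains $(n,n)$, and $(t_{n-1},t_n)=(0,1)$ if $\bw=(p,\dots,n-2,n-1)$ in type
$\tD$.

\begin{lemma}\label{Lem: multisets}\
\begin{enumerate}
\item The map $\ba\mapsto\m(\ba)$ is a bijection from $\cC$ to the set of
admissible multisets, with inverse $\m\mapsto\sum_{\bw\in\m}\bc(\bw)$.
\item If all members of an admissible multiset have the same first letter, then
the number of long members is determined by the weight of the multiset.
\item The number of admissible multisets of weight $\beta$ equals the number of
irreducible $R(\beta)$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It is enough to treat one first letter $p$. By Table \ref{Tb: segments},
$\m(\ba)$ is admissible and $\sum_\bw\vartheta_\bw(\ba)\bc(\bw)$ telescopes to
$\ba$. Conversely, let $\m$ be admissible and $\ba=\sum_{\bw\in\m}\bc(\bw)$.
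Apart from $t_n$ in type $\tB$, each $t_j$ counts the members of $\m$ that use
the corresponding position of $\br_p$. In type $\tB$, if $\m$ has $y\le1$
copies of $(p,\dots,n)$ and $z$ members of greater length, then $t_n=y+2z$, so
\[
\lfloor t_n/2\rfloor=z,\qquad \lceil t_n/2\rceil=y+z .
\]
In type $\tD$ with $p\le n-2$, suppose $\m$ has $y$ copies of
$(p,\dots,n-2,n)$, $y'$ copies of $(p,\dots,n-2,n-1)$ and $z$ members of
greater length. Then $t_{n-1}=y+z$, $t_n=y'+z$ and $yy'=0$, so
\[
\min\{t_{n-1},t_n\}=z,\qquad \max\{t_{n-1},t_n\}=y+y'+z .
\]
In every type, substitution in the table now gives $\m(\ba)=\m$.

(2) If the weight is $\sum_i k_i\alpha_i$, then by the same formulas the number
is $k_n$ in types $\tA$ and $\tC$, $\lceil k_n/2\rceil$ in type $\tB$, and
$\max\{k_{n-1},k_n\}$ in type $\tD$.

(3) The weight column of the table lists each positive root once. Its only
other entries are $2\gamma_p$ in type $\tB$ and, for $p\le n-2$, in type $\tD$.
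Replace each segment by its weight, and then split each of these other entries
into the pair $\gamma_p,\gamma_p$ in type $\tB$, or the pair
$\gamma_p-\gamma_n,\gamma_p+\gamma_n$ in type $\tD$. This is a
weight-preserving bijection from admissible multisets to multisets of positive
roots, whose inverse merges as many such pairs as possible. Now use
Theorem \ref{Thm: facts}(3).
\end{proof}

The explicit modules in the next proof are taken from \cite[\S3]{BKOP}. We
verify what we need about them.

\begin{lemma}\label{Lem: segments}
For every segment $\bw$, the module $\Delta_\bw$ is monic with string
$\bc(\bw)$. Its only words are $\bw$ and, in type $\tD$ when $\bw$ contains
$(n,n-1)$, the word obtained by exchanging these two letters.
\end{lemma}

\begin{proof}
We first construct an irreducible module $V$ with these words.

Suppose that any two consecutive letters of $\bw$ are joined in the Dynkin
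diagram. Let $V=\C$, with $e(\bw)$ acting by $1$ and all other generators by
$0$. Relation \eqref{Eq: square} holds because $\cQ_{w_k,w_{k+1}}(0,0)=0$, and
\eqref{Eq: dot} holds because $w_k\ne w_{k+1}$. The equality $w_k=w_{k+2}$
occurs only for $(n-1,n,n-1)$ in type $\tC$. There the right side of
\eqref{Eq: braid} is a multiple of $x_k+x_{k+2}$, so it acts by $0$. Thus $V$
is a module and $\ch V=\bw$.

Otherwise exactly one pair $(w_r,w_{r+1})$ is not joined, namely $(n,n)$ in
type $\tB$ or $(n,n-1)$ in type $\tD$. Let $V$ be the $2$-dimensional module
$L(w_r)\circ L(w_{r+1})$. In type $\tB$ it is $L(n^2)$, on which both $x$'s
have square $0$. In type $\tD$ both $x$'s act by $0$ and $\tau$ exchanges the
two word spaces bijectively. In either case $V$ is irreducible. Let
$e(\bw),e(\sigma_r\bw),x_r,x_{r+1},\tau_r$ act on $V$ through the positions
$r,r+1$, and let all other generators act by $0$. For $k=r$, relations
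\eqref{Eq: square} and \eqref{Eq: dot} hold by construction. For $k\neq r$, the
letters in positions $k,k+1$ of $\bw$ or $\sigma_r\bw$ are joined, so both
sides of \eqref{Eq: dot} act by $0$. So do both sides of \eqref{Eq: square},
since in type $\tB$ the variables $x_r,x_{r+1}$ appear there only as squares.
Both sides of \eqref{Eq: braid} act by $0$, because only one $\tau_k$ acts
nontrivially and no letters at distance $2$ are equal. The other relations are
immediate. Thus $V$ is an irreducible module with $\ch V=\bw+\sigma_r\bw$.

All words of $V$ begin with the first letter $p$ of $\bw$, and the blocks before
$\br_p$ do not contain $p$. So $\ba(V)$ vanishes on those blocks. Along
$\br_p$, the highest divided powers remove the letters of $\bw$ in turn. In the
$2$-dimensional cases, $\partial_n^{(2)}$ cancels the coefficient $2$ in type
$\tB$, and $\partial_n$ kills the second word in type $\tD$. Hence $V$ is monic
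with string $\bc(\bw)$, and Lemma \ref{Lem: monic}(1) gives
$V\simeq L(\bc(\bw))=\Delta_\bw$.
\end{proof}

\begin{proposition}\label{Prop: triangular}\
\begin{enumerate}
\item For $\ba\in\cC$, the module $L(\ba)$ has adapted string $\ba$, has
$\bs^\ba$ as a word, and occurs exactly once as a composition factor of
$M(\ba)$. All other composition factors have smaller strings.
\item Every irreducible module is isomorphic to $L(\ba)$ for a unique
$\ba\in\cC$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas \ref{Lem: segments}, \ref{Lem: monic}(2) and \ref{Lem: multisets}(1),
$M(\ba)$ is monic with string $\sum_{\bw\in\m(\ba)}\bc(\bw)=\ba$. So (1) follows
from Lemma \ref{Lem: monic}(1),(3). The modules $L(\ba)$, $\ba\in\cC$, have
distinct strings and are therefore pairwise non-isomorphic. By
Lemma \ref{Lem: multisets}(3) they exhaust the irreducible modules of each
$R(\beta)$.
\end{proof}

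In particular, $\cC$ is the set of adapted strings of $B(\infty)$, as was first
shown by Littelmann \cite{Lit98}. We come to the main step.

\begin{proposition}\label{Prop: head}
For every $\ba\in\cC$, we have $\hd M(\ba)\simeq L(\ba)$.
\end{proposition}

\begin{proof}
Let $\bw_1,\dots,\bw_m$ be the ordered list of members of $\m(\ba)$. We argue by
induction on $m$. If $m\le1$, then $M(\ba)$ is irreducible and
Proposition \ref{Prop: triangular} gives the claim. Let $m\ge2$, and let
$L(\bb)$, $\bb\in\cC$, be an irreducible quotient of $M(\ba)$. Then
$\bb\le\ba$. As $L(\ba)$ occurs only once in $M(\ba)$, it suffices to prove
that $\bb=\ba$.

Cut the list at any place into two nonempty parts. Both are admissible, so they
are $\m(\ba')$ and $\m(\ba'')$ for some $\ba',\ba''\in\cC$ with
$\ba'+\ba''=\ba$, and $M(\ba)\simeq M(\ba')\circ M(\ba'')$. By the induction
hypothesis, $M(\ba')$ has a unique maximal submodule. This submodule does not
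contain $e(\bs^{\ba'})M(\ba')$, because $\bs^{\ba'}$ is a word of $L(\ba')$.
Hence $e(\bs^{\ba'})M(\ba')$ generates $M(\ba')$, and likewise for $\ba''$. The
tensor product of these two spaces therefore generates $M(\ba)$, so it has
nonzero image in $L(\bb)$. Thus, for every cut,
\begin{equation}\label{Eq: word}
\bs^{\ba'}*\bs^{\ba''}\ \text{ is a word of }L(\bb).
\end{equation}

If the $\bw_k$ do not all have the same first letter, cut at a place where the
first letter changes. Then $\bs^{\ba'}*\bs^{\ba''}=\bs^\ba$, so
\eqref{Eq: word} and the definition of the string give $\bb\ge\ba$, as
required.

Assume now that all the $\bw_k$ begin with $p$. Every word of $M(\ba)$ then
begins with $p$ and has no smaller letter. This applies to $\bs^\bb$. But
$\bs^\bb$ contains the first letters of all members of $\m(\bb)$, and it begins
with the largest of them. So all members of $\m(\bb)$ begin with $p$ too, and
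both $\ba$ and $\bb$ are supported on $\br_p$. Write their entries there as
$t_j(\ba)$ and $t_j(\bb)$. For $p\le i<n_0$, the entry $t_i$ is the number of
segments that contain the letter $i$. We claim that
\begin{equation}\label{Eq: claim}
t_i(\bb)\ge t_i(\ba)\qquad\text{for } p\le i<n_0 .
\end{equation}

(\textbf{Case 1}: $\bw_1$ is long.) The lengths weakly increase along the list,
so all $m$ members of $\m(\ba)$ are long. The multiset $\m(\bb)$ has the same
weight, so it also has $m$ long members by Lemma \ref{Lem: multisets}(2). Each
of them contains $i$, and therefore $t_i(\bb)\ge m=t_i(\ba)$.

(\textbf{Case 2}: $\bw_1$ is short.) Cut after $\bw_1$. The word in
\eqref{Eq: word} then begins with
\[
\bu=\bw_1*\big(p^{\,t_p(\ba'')},\dots,(n_0-1)^{t_{n_0-1}(\ba'')}\big).
\]
All letters of $\bu$ are less than $n_0$, and $i$ occurs in it $t_i(\ba)$
times. Since $L(\bb)$ is a composition factor of $M(\bb)$, some word of
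$M(\bb)$ begins with $\bu$. So $\bu$ is a shuffle of initial pieces of words of
the modules $\Delta_\bw$, with one piece for each member $\bw$ of $\m(\bb)$. By
Lemma \ref{Lem: segments}, such a piece with all letters less than $n_0$ is
empty or of the form $(p,p+1,\dots,j)$, so it contains $i$ at most once. Hence
at least $t_i(\ba)$ members of $\m(\bb)$ contain $i$.

This proves \eqref{Eq: claim}. The entries in \eqref{Eq: claim} come first in
the block and $\bb\le\ba$, so equality holds throughout \eqref{Eq: claim}. The
remaining positions of $\br_p$ carry pairwise distinct letters. As $\bs^\ba$
and $\bs^\bb$ have the same weight, $\ba$ and $\bb$ agree at those positions as
well. Therefore $\bb=\ba$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
Let $\Theta$ be a crystal isomorphism $B(\infty)\to\B(\infty)$ or
$B(\lambda)\to\B(\lambda)$, as provided by Theorem \ref{Thm: facts}(3). Adapted
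strings depend only on the maps $\ep_i$ and $\ke_i$, which are preserved by
$\Theta$ and by the inclusion $\B(\lambda)\subset\B(\infty)$. So $\Theta(v)$ is
an irreducible module with adapted string $\ba(v)$. By
Proposition \ref{Prop: triangular}, $\ba(v)\in\cC$ and
$\Theta(v)\simeq L(\ba(v))$. Proposition \ref{Prop: head} now gives
\[
\hd\ind\Delta(\ba(v))\simeq\Theta(v).
\]
This proves (1) and identifies $\Psi$ and $\Psi^\lambda$ with the respective
isomorphisms $\Theta$, which proves (2) and (3).
\end{proof}

\end{document}
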